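\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ml}{\mathcal{M}}
\newcommand{\Hl}{\mathcal{H}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\Dl}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ft}{\widehat}
\newcommand{\cj}{\overline}
\newcommand{\pd}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\jb}[1]{\langle #1 \rangle}

\numberwithin{equation}{section}

\begin{document}
\baselineskip = 14pt

\title[A short proof of non-existence for a dNLS system]
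{A short proof of non-existence for a system\\
of quadratic derivative nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kondo and Okamoto recently showed that, under a resonance condition on the coefficients, the Colin--Colin model of laser-plasma interaction has no local solution in Sobolev spaces for certain small data.
We give a short proof of their theorem in which a single estimate covers both the torus and the Euclidean space.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{eq:cc}
\left\{
\begin{aligned}
&(i\dt+\al \Dl)u=-(\nabla \cdot w)v,\\
&(i\dt+\be \Dl)v=-(\nabla \cdot \cj w)u,\\
&(i\dt+\g \Dl)w=\nabla(u \cdot \cj v),\\
&(u,v,w)|_{t=0} = (u_0,v_0,w_0)
\end{aligned}
\right.
\end{equation}
for three $\C^d$-valued functions of $t$ and $x\in\Ml^d$.
Here $\Ml=\R$ or $\Ml=\T:=\R/(2\pi\Z)$, and $\al,\be,\g$ are nonzero real numbers.
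The equations go back to the work of M.~Colin and T.~Colin \cite{CC} on the interaction of a laser with a plasma.
We look for solutions in $\Hl^s(\Ml^d):=(H^s(\Ml^d))^{3d}$.

A first-order term in a Schr\"odinger equation can amplify high frequencies arbitrarily fast.
For linear equations, this is the origin of the Takeuchi--Mizohata condition \cite{Tak74,Mi85}, which requires the non-symmetric part of the coefficient to have bounded integrals along rays.
In the nonlinear setting, Christ \cite{Chr} obtained ill-posedness for the nonlinearity $u\pd_xu$.
Non-existence theorems for scalar semilinear equations on $\T$ and on $\R$ are due to Kondo and Okamoto \cite{KO,KoOk26b}.

For \eqref{eq:cc}, the picture depends on the coefficients.
If $(\al-\g)(\be+\g)\ne0$, local solutions can be constructed by iteration; see \cite{Hir14,HKO25}.
The case $\al=\g$, $\be+\g\neq0$ is treated by energy methods in \cite{HKO22,Ak25}.
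If $\be+\g=0$, Hirayama, Kinoshita, and Okamoto \cite{HKO25} found that the flow map on $\T^d$ is discontinuous.
Kondo and Okamoto then showed that even existence fails.
Our aim is to give a simpler proof of their result, which reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{KOsys}}]\label{thm:main}
Let $\be+\g=0$, $\Ml\in\{\R,\T\}$, $s>\frac d2+1$, and $\eps>0$.
Then one can find
\[
u_0\in\bigcap_{m=0}^\infty(H^m(\Ml^d))^d,
\qquad v_0=0,
\qquad w_0\in(H^s(\Ml^d))^d
\]
with $\|u_0\|_{H^s}+\|v_0\|_{H^s}+\|w_0\|_{H^s}<\eps$ such that, whatever $T>0$ is, no distributional solution to \eqref{eq:cc} belongs to $C([0,T];\Hl^s(\Ml^d))$.
\end{theorem}

The proof in \cite{KOsys} consists of two arguments.
On $\T^d$, it follows a growing Fourier mode around a constant background $u_0$.
On $\R^d$, it builds $u_0$ from infinitely many plateaus and places a wave packet on each of them.
The heights and lengths of the plateaus, the frequencies, and a sequence of shrinking time intervals are then balanced against one another.

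Our argument runs as follows.
Take $u_0=ae_1$ with $a$ real-valued, take $v_0=0$, and test the equation for $z=v_1-\cj{w_1}$ against
\[
e^{i(\be N^2t-Nx_1)}\psi(Nt,x),
\qquad\text{where}\quad
\pd_\tau\psi+2\be\pd_{x_1}\psi+a\psi=0.
\]
The transport equation cancels the terms of size $N$ exactly, whether or not $a$ is constant.
If $\psi(\tau)$ decays like $\tau^{-3}$, the remaining terms can be integrated over the whole lifespan, and the Fourier transform of $\cj{w_{0,1}}\,\psi(0)$ at $Ne_1$ must be $O(N^{-s-1})$.
This fails for a general $w_0\in (H^s)^d$.
Hence it is enough to exhibit one small $a$ with one decaying $\psi$.
On the torus, $a=\dl$ and $\psi=e^{-\dl\tau}$ will do.
On the line, we take
\[
a(x)=\frac{6\be\dl^2x}{1+\dl^2x^2},
\qquad
\psi(\tau,x)=\frac{\chi(x-2\be\tau)}{(1+\dl^2x^2)^{3/2}}
\]
with a bump function $\chi$, and on $\R^d$ we add a cutoff in the other variables.
Thus the plateaus and the balancing of parameters disappear, and one remainder estimate serves both geometries.

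Several ingredients come from earlier work.
The unknown $z$, the short-time bound \eqref{eq:short}, the constant background on $\T^d$, and the use of a lacunary series for $w_0$ are taken from \cite{KOsys}.
Wave packets whose amplitude solves a transport equation are the classical tool of Mizohata \cite{Mi85}, and they are used as test functions for nonlinear equations in \cite{JeOh26,KoOk26b}.
The factor $(1+\dl^2x^2)^{-3/2}$ is the usual gauge factor $\exp(-\frac1{2\be}\int_0^xa)$.
Coefficients of size $|x|^{-1}$ correspond to Ichinose's logarithmic condition \cite{Ich84}, and such a profile is used in \cite{KoOk26b} to violate the Takeuchi--Mizohata condition.
What we add is the observation that one amplitude with polynomial decay suffices for all frequencies and all times.
The proof below does not rely on any result from these papers.

\subsection{Notation}
We write $\jb{\xi}=(1+|\xi|^2)^{1/2}$, $e_1=(1,0,\dots,0)$, and $\N=\{1,2,\dots\}$.
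The components of a vector $f$ are $f_j$, and $f\cdot g=\sum_jf_jg_j$ without complex conjugation.
Integrals in $x$ are over $\Ml^d$ with Lebesgue measure, and $\ft f(\xi)=(2\pi)^{-d/2}\int fe^{-ix\cdot\xi}dx$.
On the torus, $\xi\in\Z^d$ and integrals in $\xi$ are sums.
We set $\|f\|_{H^r}=\|\jb{\xi}^r\ft f\|_{L^2}$ and $H^\infty=\bigcap_{m\ge0}H^m$.
The norm of a vector is the sum of the norms of its components.
The constants implicit in $\les$ and $O(\cdot)$ never depend on the times $t,\tau$ or on the frequency $N$.

\section{Non-existence}

From now on, $\be+\g=0$ and $s>\frac d2+1$.
Oscillatory integrals will be estimated by the following inequality.

\begin{lemma}\label{lem:osc}
For $r\ge0$, $n\in\Z\setminus\{0\}$, and $f,g\in H^r(\Ml^d)$, we have
\[
\Big|\int fg\,e^{-inx_1}dx\Big|\le|n|^{-r}\|f\|_{H^r}\|g\|_{H^r}.
\]
\end{lemma}

\begin{proof}
The integral equals $\int\ft f(\xi)\ft g(ne_1-\xi)d\xi$.
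Since $|n|\le|\xi|+|ne_1-\xi|\le\jb{\xi}\jb{ne_1-\xi}$, the Cauchy--Schwarz inequality gives the claim.
\end{proof}

We call a pair of real-valued functions $a(x)$, $\psi(\tau,x)$ \emph{admissible} if $a\in H^\infty(\Ml^d)$, $\psi(0)\not\equiv0$, and, for every $m\in\N$, the function $\psi$ belongs to $C^1([0,\infty);H^m(\Ml^d))$ and satisfies
\begin{gather}
\pd_\tau\psi+2\be\pd_{x_1}\psi+a\psi=0,
\label{eq:transport}\\
\|\psi(\tau)\|_{H^m}\les(1+\tau)^{-3}.
\label{eq:decay}
\end{gather}

\begin{proposition}\label{prop:nec}
Let $(a,\psi)$ be admissible and put $\phi:=\psi(0)$.
Suppose that, for some $T>0$, \eqref{eq:cc} has a distributional solution in $C([0,T];\Hl^s(\Ml^d))$ with $u_0=ae_1$ and $v_0=0$.
Then
\begin{equation}\label{eq:nec}
\Big|\int\cj{w_{0,1}}\,\phi\,e^{-iNx_1}dx\Big|\les N^{-s-1}
\qquad\text{for all }N\in\N.
\end{equation}
\end{proposition}

Let us first deduce Theorem \ref{thm:main}.
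Subsections \ref{sub:T} and \ref{sub:R} provide an admissible pair with $\|a\|_{H^s}<\frac\eps2$.
Define
\[
u_0=ae_1,
\qquad v_0=0,
\qquad
w_0=\eta\sum_{j\in\N}2^{-j(s+\frac12)}e^{-i2^jx_1}\phi\,e_1.
\]
The series converges absolutely in $H^s$, because $\jb{\xi-Ne_1}\le(1+N)\jb{\xi}$ implies
\begin{equation}\label{eq:mod}
\|e^{-iNx_1}\phi\|_{H^s}\le(1+N)^s\|\phi\|_{H^s}.
\end{equation}
Fix $\eta>0$ so small that $\|w_0\|_{H^s}<\frac\eps2$.
If $N=2^k$ with $k\in\N$, then $|N-2^j|\ge\frac N2$ for $j\ne k$.
Applying Lemma \ref{lem:osc} with $r=s+1$ and $f=g=\phi$ to these terms, we find
\[
\int\cj{w_{0,1}}\,\phi\,e^{-iNx_1}dx
=\eta\|\phi\|_{L^2}^2N^{-s-\frac12}+O(N^{-s-1}).
\]
As $k\to\infty$, this is incompatible with \eqref{eq:nec}.
Hence there is no solution for any $T>0$, which is Theorem \ref{thm:main}.

\begin{proof}[Proof of Proposition \ref{prop:nec}]
Since $H^{s-1}$ and $H^s$ are algebras, the right-hand sides in \eqref{eq:cc} are continuous in time with values in $H^{s-1}$.
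So the solution lies in $C^1([0,T];\Hl^{s-2})$ and obeys Duhamel's formula.
The functions $U:=u-u_0$ and $v$ vanish at $t=0$, and both $(i\dt+\al\Dl)U=-\al\Dl u_0-(\nabla\cdot w)v$ and $(i\dt+\be\Dl)v$ are bounded in $H^{s-1}$ on $[0,T]$.
Therefore
\begin{equation}\label{eq:short}
\|U(t)\|_{H^{s-1}}+\|v(t)\|_{H^{s-1}}\les t.
\end{equation}

Put $q:=\cj w$ and $z:=v_1-q_1$.
Because $\g=-\be$, the third equation in \eqref{eq:cc} is equivalent to $(i\dt+\be\Dl)q=-\nabla(\cj u\cdot v)$.
Inserting $u=ae_1+U$ into the equations for $v_1$ and $q_1$ and subtracting, we get
\begin{equation}\label{eq:z}
(i\dt+\be\Dl)z=\pd_{x_1}(av_1)-a\nabla\cdot q+R,
\end{equation}
where
\[
R:=\pd_{x_1}\cj U\cdot v+\cj U\cdot\pd_{x_1}v-U_1\nabla\cdot q.
\]
In each term of $R$, the undifferentiated factor is controlled by \eqref{eq:short} and the other factor is bounded in $H^{s-1}$.
Thus $\|R(t)\|_{H^{s-1}}\les t$.

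For $N\in\N$, define
\[
p:=e^{i(\be N^2t-Nx_1)},
\qquad
h:=p\,\psi(Nt,x),
\qquad
Z(t):=\int zh\,dx.
\]
Then $Z\in C^1([0,T])$, and \eqref{eq:z} gives, after integration by parts,
\[
iZ'=\int\big(z\,(i\dt-\be\Dl)h-av_1\pd_{x_1}h+q\cdot\nabla(ah)+Rh\big)dx.
\]
Evaluating $\psi$ at $\tau=Nt$ and using \eqref{eq:transport} in the first line, we compute
\begin{align*}
z\,(i\dt-\be\Dl)h&=p\,\big(-iNa\psi z-\be z\Dl\psi\big),\\
-av_1\pd_{x_1}h&=p\,\big(iNa\psi v_1-v_1a\pd_{x_1}\psi\big),\\
q\cdot\nabla(ah)&=p\,\big(-iNa\psi q_1+q\cdot\nabla(a\psi)\big).
\end{align*}
The three terms with the factor $iN$ add up to zero, since $z=v_1-q_1$.
We are left with
\[
iZ'=\int p\,\big(-\be z\Dl\psi-v_1a\pd_{x_1}\psi+q\cdot\nabla(a\psi)+R\psi\big)dx.
\]
Apply Lemma \ref{lem:osc} with $r=s$ to the first three terms and with $r=s-1$ to the last one.
Together with \eqref{eq:decay}, this yields
\[
|Z'(t)|\les\big(N^{-s}+tN^{1-s}\big)\|\psi(Nt)\|_{H^{s+2}}
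\les N^{-s}(1+Nt)^{-2}.
\]
The same lemma gives $|Z(T)|\les N^{-s}(1+NT)^{-3}$.
Consequently,
\[
|Z(0)|\le|Z(T)|+\int_0^T|Z'(t)|dt\les N^{-s-1}.
\]
Since $z(0)=-\cj{w_{0,1}}$, this is \eqref{eq:nec}.
\end{proof}

It remains to produce admissible pairs with $\|a\|_{H^s}$ as small as we wish.
Let $0<\dl\le1$.
The constants in \eqref{eq:decay} are allowed to depend on $\dl$.

\subsection{On the torus}\label{sub:T}
The pair $a=\dl$, $\psi=e^{-\dl\tau}$ is admissible, and $\|a\|_{H^s}\to0$ as $\dl\to0$.

\subsection{On the Euclidean space}\label{sub:R}
Write $x=(x_1,x')$.
Choose real-valued functions $\chi\in C_c^\infty((-1,1)^d)$ and $\theta\in C_c^\infty(\R^{d-1})$ with $\chi\not\equiv0$ and $\theta=1$ on $[-1,1]^{d-1}$; for $d=1$, omit $\theta$.
Set
\[
a(x):=6\be\dl\,\frac{\dl x_1}{\jb{\dl x_1}^2}\,\theta(x'),
\qquad
\psi(\tau,x):=\jb{\dl x_1}^{-3}\chi(x-2\be\tau e_1).
\]
The function $y\mapsto y\jb{y}^{-2}$ belongs to $H^\infty(\R)$.
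By scaling, $\|a\|_{H^m}\le C_m\dl^{1/2}$ for every $m\in\N$, with $C_m$ independent of $\dl$.
In particular, $\|a\|_{H^s}\to0$ as $\dl\to0$.

The operator $\pd_\tau+2\be\pd_{x_1}$ annihilates $\chi(x-2\be\tau e_1)$, and $\theta=1$ on the support of $\psi$.
Hence
\[
(\pd_\tau+2\be\pd_{x_1})\psi=-\frac{6\be\dl^2x_1}{\jb{\dl x_1}^2}\,\psi=-a\psi,
\]
which is \eqref{eq:transport}.
Finally, $\psi(\tau)$ is supported in the cube $2\be\tau e_1+(-1,1)^d$, on which $\jb{x_1}\ges1+\tau$ because $\be\ne0$.
The function $\jb{\dl x_1}^{-3}$ and each of its derivatives are $O(\jb{x_1}^{-3})$, so \eqref{eq:decay} follows.
The pair is therefore admissible, and the proof of Theorem \ref{thm:main} is complete.

\begin{remark}\rm
For the same $u_0$ and $v_0$, non-existence is generic in $w_0$ and persists if the solution may lose a fraction of a derivative.
Indeed, let $\max(s-1,\frac d2+1)<\sigma\le s$, and consider the conjugate-linear functionals
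\[
\Lambda_N(w_0):=N^{\sigma+1}\int\cj{w_{0,1}}\,\phi\,e^{-iNx_1}dx
\]
on $(H^s(\Ml^d))^d$.
Testing on $e^{-iNx_1}\phi\,e_1$ and using \eqref{eq:mod}, we see that $\|\Lambda_N\|\ges N^{\sigma+1-s}\to\infty$.
By the Banach--Steinhaus theorem, $\sup_N|\Lambda_N(w_0)|=\infty$ for all $w_0$ in a dense $G_\dl$ set.
For such $w_0$, Proposition \ref{prop:nec} with $\sigma$ in place of $s$ excludes a solution in $C([0,T];\Hl^\sigma(\Ml^d))$ for every $T>0$.
A category argument for scalar equations appears in \cite{KoOk26b}.
\end{remark}

\end{document}
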